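\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\def\S{\mathfrak{S}}
\def\G{\mathfrak{G}}
\def\PD{\mathrm{PD}}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE CRITERION FOR\\ ZERO-ONE GROTHENDIECK POLYNOMIALS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{A{\scriptsize BSTRACT}.}
Chen, Fan and Ye characterized the Grothendieck polynomials $\G_w(x)$ with all
coefficients in $\{0,\pm1\}$ by six forbidden patterns. We give a short proof of
their theorem by induction on the position of the entry $1$ in $w$. It uses only
the defining recurrence and one observation on the first column of a pipe dream.
The induction recovers their factorization of these polynomials. It also shows
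that whether $\G_w(x)$ is zero-one is decided by its homogeneous component of
degree $\ell(w)+1$.

\section{Introduction}

The Grothendieck polynomials $\G_w(x)$ of Lascoux and Sch\"utzenberger \cite{LS}
are indexed by permutations $w\in S_n$, and represent Schubert classes in the
$K$-theory of the flag variety. The terms of $\G_w(x)$ of least degree form the
Schubert polynomial $\S_w(x)$. This degree is the number $\ell(w)$ of inversions
of $w$.

Call a polynomial \emph{zero-one} if its coefficients lie in $\{0,\pm1\}$. A
permutation $w$ \emph{contains} a pattern $\sigma$ if some subsequence of
$w(1)\cdots w(n)$ is ordered like $\sigma$, and \emph{avoids} $\sigma$ if none
is. Fink, M\'esz\'aros and St.\,Dizier \cite{FMS} described the zero-one Schubert
polynomials by twelve forbidden patterns, and Guo, Lin and Peng \cite{GLP}
extended this description to dual characters of flagged Weyl modules. For
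Grothendieck polynomials the answer is due to Chen, Fan and Ye.

\begin{thm}[{\cite[Theorem 1.1]{CFY}}]\label{thm:main}
Let $w\in S_n$. Then $\G_w(x)$ is zero-one exactly when $w$ avoids each of
\begin{equation}\label{eq:patterns}
1432,\quad 1342,\quad 13254,\quad 31524,\quad 12534,\quad 21534.
\end{equation}
\end{thm}

The proof in \cite{CFY}, which is the only earlier one we know, works with
bumpless pipe dreams and their generation by droops and $K$-theoretic droops
\cite{W21}. For the necessity, it quotes \cite{FMS} for the pattern $13254$. The
other patterns are treated by four constructions, each with an analysis of the
pipes that may obstruct a droop. For the sufficiency, it decomposes the Rothe
diagram into local structures and factors $\G_w(x)$ with the help of a sorting
identity from \cite{MSS}.

In this paper, both directions come from a single move: exchange the entry $1$ of
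$w$ with its right neighbour, obtaining a permutation $u$. A coefficient of
absolute value at least $2$ in $\G_u(x)$ forces one in $\G_w(x)$. If there is no
such coefficient, then by induction $\G_u(x)$ is an explicit product, and
$\G_w(x)$ is obtained from it by a calculation in two variables. The result is
either a product of the same kind or visibly not zero-one. The six patterns enter
only through one elementary lemma, and the only outside result we need is the
classical pipe dream formula. Keeping track of degrees gives a sharper form of
the necessity.

\begin{thm}\label{thm:degree}
If $w$ contains a pattern in \eqref{eq:patterns}, then some monomial of degree
$\ell(w)+1$ has a coefficient of absolute value at least $2$ in $\G_w(x)$. Hence
$\G_w(x)$ is zero-one as soon as its component of degree $\ell(w)+1$ is.
\end{thm}

Several ingredients have precedents. The factorization in
Theorem~\ref{thm:factor} is that of \cite[Theorem 3.6]{CFY}, and
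Lemma~\ref{lem:patterns} plays the role of \cite[Proposition 3.4]{CFY}. We prove
both from scratch. Our induction is in the spirit of Magyar's orthodontia
\cite{Mag}, which was applied to zero-one Schubert polynomials in \cite{FMS} and
extended to Grothendieck polynomials in \cite{MSS}. The idea of transporting a
large coefficient along a coefficientwise inequality also appears in \cite{FMS}.
The deletion of a cross in Lemma~\ref{lem:column} is the simplest instance of
mitosis \cite{KM05,Mil,Tyu}. Occurrences of $132$ were used to bound Schubert
polynomials by Weigandt \cite{W18}. Finally, Dou, Fan and Liu \cite{DFL} express
the avoidance of $1423$, $1432$ and $13254$ by a disjointness condition similar
to (T1) below.

Section~\ref{sec:prelim} fixes the notation and proves the lemma on the first
column of a pipe dream. Section~\ref{sec:proof} contains the proofs of
Theorems~\ref{thm:main} and~\ref{thm:degree}.

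\section{Preliminaries}\label{sec:prelim}

The transposition $s_i=(i\ \ i+1)$ acts on polynomials by exchanging $x_i$ and
$x_{i+1}$, and $ws_i$ is $w$ with the entries in positions $i$ and $i+1$
exchanged. Put $\partial_if=(f-s_if)/(x_i-x_{i+1})$. The \emph{Grothendieck
polynomials} are determined by
$\G_{n\cdots21}(x)=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and
\[
\G_w(x)=\partial_i\big((1-x_{i+1})\G_{ws_i}(x)\big)
\qquad\text{whenever } w(i)<w(i+1).
\]
We remove the signs by setting $G_w=(-1)^{\ell(w)}\G_w(-x_1,\ldots,-x_n)$. The
recurrence becomes
\begin{equation}\label{eq:rec}
G_w=\pi_iG_{ws_i}\quad\text{whenever } w(i)<w(i+1),
\qquad\text{where } \pi_if=\partial_i\big((1+x_{i+1})f\big).
\end{equation}
Both $\partial_i$ and $\pi_i$ commute with multiplication by any polynomial that
is symmetric in $x_i$ and $x_{i+1}$. For $k\ge0$, let
\[
H_k(y,z)=\sum_{t=0}^{k}y^tz^{k-t}+\sum_{t=1}^{k}y^tz^{k+1-t}.
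\]
This polynomial is symmetric and zero-one, and $H_0=1$. If $y=x_i$ and
$z=x_{i+1}$, then $\partial_i(y^{k+1})=\sum_{t=0}^ky^tz^{k-t}$, and therefore
\begin{equation}\label{eq:pi}
\pi_i(y^{k+1})=H_k(y,z),\qquad \pi_i\big(y(1+y)\big)=(1+y)(1+z).
\end{equation}

We next recall pipe dreams. Consider the boxes $(i,j)$ with $i,j\ge1$ and
$i+j\le n+1$, in matrix coordinates. A \emph{cross} is a tile joining left to
right and bottom to top. An \emph{elbow} is a tile joining left to top and bottom
to right. A \emph{pipe dream} $P$ fills each box with one of these two tiles,
using only elbows when $i+j=n+1$. Pipe $i$ enters at the left end of row $i$ and
follows the tiles rightwards and upwards, with one exception: two pipes that have
already crossed pass through any further common tile as if it were an elbow. We
write $P\in\PD(w)$ if pipe $i$ leaves at the top of column $w(i)$ for every $i$.
Let $x^P$ be the product of $x_i$ over all crosses $(i,j)$ of $P$, including those
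at which the exception applies.

\begin{thm}[Fomin and Kirillov \cite{FK}; see also \cite{KM04,LRS}]\label{thm:FK}
For every $w\in S_n$, we have $G_w=\sum_{P\in\PD(w)}x^P$.
\end{thm}

We use this formula only through the following lemma.

\begin{lem}\label{lem:column}
Let $w\in S_n$ with $n\ge2$, and let $p=w^{-1}(1)$.
\begin{enumerate}
\item[(a)] If $p=n$, then $G_w=x_1\cdots x_{n-1}G_v$, where $v\in S_{n-1}$ is
given by $v(i)=w(i)-1$.
\item[(b)] If $p<n$, then $x_pG_w-G_{ws_p}$ has nonnegative coefficients.
\end{enumerate}
\end{lem}

\begin{proof}
The exception never applies in column $1$, since one of the two pipes in such a
tile has only just entered. So pipe $m$ leaves at the top of column $1$ if and
only if this column begins with $m-1$ crosses followed by an elbow.

If $p=n$, deleting column $1$ is therefore a bijection from $\PD(w)$ to $\PD(v)$,
which gives (a).

Let $p<n$ and $P\in\PD(ws_p)$. Column $1$ of $P$ begins with $p$ crosses and an
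elbow. Turn the cross at $(p,1)$ into an elbow. Now pipe $p$ goes straight up
column $1$, while pipe $p+1$ enters column $2$ in row $p$ and takes over the
former route of pipe $p$. No other pipe changes its route. We obtain an injection
$\PD(ws_p)\to\PD(w)$ that divides each weight by $x_p$, which gives (b).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first restate the avoidance condition in terms of the single pattern $132$.
We then prove the sufficiency by factoring $G_w$, and use the factorization to
prove the necessity.

A \emph{triple} of $w$ is a sequence of positions $(a,i,c)$ with $a<i<c$ and
$w(a)<w(c)<w(i)$. For each position $i$, define
\[
A_i=\{a:(a,i,c)\text{ is a triple for some }c\},\qquad
C_i=\{c:(a,i,c)\text{ is a triple for some }a\},
\]
\[
k_i=|C_i|,\qquad \lambda_i=\min\{w(1),\ldots,w(i)\}-1.
\]
Call $i$ \emph{active} if $A_i\ne\emptyset$, or equivalently if $k_i\ge1$. The
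entries smaller than $w(i)$ and to its right are $1,\ldots,\lambda_i$ together
with the $w(c)$ for $c\in C_i$. There are $\lambda_i+k_i$ of them, so
$\ell(w)=\sum_i(\lambda_i+k_i)$. We call $w$ \emph{tame} if
\begin{enumerate}
\item[(T1)] the sets $A_1,\ldots,A_n$ are pairwise disjoint, and
\item[(T2)] for each $i$, we have $|A_i|\le1$ or $k_i\le1$.
\end{enumerate}

\begin{lem}\label{lem:patterns}
A permutation is tame if and only if it avoids the patterns in
\eqref{eq:patterns}.
\end{lem}

\begin{proof}
The first position of an occurrence of $1432$, $1342$ or $13254$ lies in two of
the sets $A_i$, so (T1) fails. If $i$ is the third position of an occurrence of
$31524$, $12534$ or $21534$, then the first two positions lie in $A_i$ and the
last two lie in $C_i$, so (T2) fails.

Conversely, suppose that (T1) fails, and take triples $(a,i,c)$ and $(a,j,d)$
with $i<j$. If $w(d)<w(i)$, the positions $a,i,j,d$ carry $1342$ or $1432$.
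Otherwise $w(a)<w(c)<w(i)<w(d)<w(j)$. Then $a,i,j,c$ carry $1342$ if $c>j$, and
$a,i,c,j,d$ carry $13254$ if $c<j$.

Suppose that (T2) fails at $i$. Choose $a\in A_i$ with $w(a)$ least and
$d\in C_i$ with $w(d)$ greatest, and take $b\in A_i\setminus\{a\}$ and
$c\in C_i\setminus\{d\}$. Both $w(b)$ and $w(c)$ lie strictly between $w(a)$ and
$w(d)$. If $d<c$, then $a,i,d,c$ carry $1432$, so assume $c<d$. If $w(b)<w(c)$,
the five positions carry $12534$ or $21534$. If $w(b)>w(c)$, they carry $31524$
when $b<a$, while $a,b,i,c$ carry $1342$ when $a<b$.
\end{proof}

The next lemma records what happens when the entry $1$ moves one step to the
right.

\begin{lem}\label{lem:swap}
Suppose that $p=w^{-1}(1)<n$. Put $u=ws_p$ and $k=k_{p+1}$, and mark the data of
$u$ with a prime.
\begin{enumerate}
\item[(a)] For $i\ne p,p+1$, we have $A'_i=s_p(A_i)$, $k'_i=k_i$ and
$\lambda'_i=\lambda_i$.
\item[(b)] We have $A_p=A'_{p+1}=\emptyset$ and
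$\lambda_p=\lambda_{p+1}=\lambda'_{p+1}=0$.
\item[(c)] We have $A'_p=A_{p+1}\setminus\{p\}$, and $p\in A_{p+1}$ exactly when
$k\ge1$. Moreover, $k'_p\le k$ and $\lambda'_p+k'_p=k+1$.
\item[(d)] If $w$ is tame, then so is $u$. If $u$ is tame and $w$ is not, then at
least one of the following holds:
\begin{enumerate}
\item[(I)] $k\ge1$, and $p+1\in A'_i$ for some $i$;
\item[(II)] $k\ge2$, and $A'_p\neq\emptyset$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
Identify each triple with its three entries. The exchange alters only the
relative order of $1$ and $w(p+1)$, and the entry $1$ can only come first in a
triple. So the triples of $u$ are those of $w$, with the $k$ triples $(p,p+1,c)$,
$c\in C_{p+1}$, removed. Together with the definition of $\lambda_i$, this gives
(a), (b) and all of (c) but the last equality. That equality holds because
$w(p+1)$ has $k$ smaller entries to its right in $w$, and one more in $u$.

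Removing triples preserves (T1) and (T2). If putting them back destroys tameness,
then $k\ge1$, and either $p\in A_{p+1}\cap A_i$ for some $i\ne p+1$, or (T2)
fails at $p+1$. The first alternative gives (I) by (a), and the second gives (II)
by (c).
\end{proof}

We now turn to the sufficiency. For a tame permutation $w$, set $F_i=1$ if $i$ is
not active, and otherwise set
\begin{equation}\label{eq:F}
F_i=\begin{cases}
\displaystyle\prod_{a\in A_i\cup\{i\}}(1+x_a)-1&\text{if }k_i=1,\\[16pt]
H_{k_i}(x_a,x_i)&\text{if }A_i=\{a\}.
\end{cases}
\end{equation}
By (T2) at least one line applies, and the two lines agree when both do. For
active $i$, the polynomial $F_i$ is zero-one and symmetric in its variables
$x_a$, $a\in A_i\cup\{i\}$.

If $i\in A_j$, then $A_i\subseteq A_j$ by the definition of a triple, so (T1)
forces $A_i=\emptyset$. Thus no active position lies in any $A_j$. Combined with
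(T1), this shows that \emph{distinct factors $F_i$ have no variable in common}.

\begin{thm}\label{thm:factor}
If $w\in S_n$ is tame, then
\begin{equation}\label{eq:factor}
G_w=\prod_{i=1}^nx_i^{\lambda_i}F_i.
\end{equation}
In particular, $G_w$ is zero-one.
\end{thm}

\begin{proof}
A product of zero-one polynomials in disjoint sets of variables is zero-one, and
it remains so after multiplication by a monomial. So it suffices to prove
\eqref{eq:factor}. We use induction on $n$ and, for fixed $n$, downward induction
on $p=w^{-1}(1)$. The case $n=1$ is trivial. If $p=n$, then the permutation $v$
of Lemma~\ref{lem:column}(a) has the same triples as $w$, and each of
$\lambda_1,\ldots,\lambda_{n-1}$ drops by one. So \eqref{eq:factor} for $w$
follows from \eqref{eq:factor} for $v$.

Let $p<n$. We use the notation of Lemma~\ref{lem:swap}, and write $y=x_p$,
$z=x_{p+1}$ and $R=\prod_{i\ne p,p+1}x_i^{\lambda_i}F_i$. The right side of
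\eqref{eq:factor} is $RF_{p+1}$. Since $u$ is tame, the induction hypothesis gives
\[
G_u=(s_pR)\,y^{\lambda'_p}F'_p.
\]

We claim that $s_pR=R$. If $k\ge1$, then $y$ and $z$ occur in $F_{p+1}$, so
neither occurs in $R$. If $k=0$, then $w(p)$ and $w(p+1)$ are both smaller than
all later entries. Each $A_i$ then contains both of $p,p+1$ or neither, and the
claim follows from the symmetry of $F_i$.

By \eqref{eq:rec}, we get $G_w=R\,\pi_p(y^{\lambda'_p}F'_p)$. It remains to show
that $\pi_p(y^{\lambda'_p}F'_p)=F_{p+1}$, which we do using
Lemma~\ref{lem:swap}(c) and \eqref{eq:pi}. If $A'_p=\emptyset$, then
$A_{p+1}\subseteq\{p\}$ and $\lambda'_p=k+1$, so
\[
\pi_p(y^{\lambda'_p}F'_p)=\pi_p(y^{k+1})=H_k(y,z)=F_{p+1}.
\]
If $A'_p\ne\emptyset$, then $|A_{p+1}|\ge2$. Hence $k=1$ by (T2), and
$k'_p=\lambda'_p=1$. With $Q=\prod_{a\in A'_p}(1+x_a)$, we find
\[
\pi_p(y^{\lambda'_p}F'_p)=\pi_p\big(Q\,y(1+y)-y\big)=Q(1+y)(1+z)-1=F_{p+1}.
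\qedhere
\]
\end{proof}

\begin{exmp}
For $w=4725136$, the active positions are $2$ and $4$, with $A_2=\{1\}$, $k_2=2$,
$A_4=\{3\}$ and $k_4=1$. Thus $w$ is tame, and
\[
G_w=x_1^3x_2^3x_3x_4\,(x_1^2+x_1x_2+x_2^2+x_1^2x_2+x_1x_2^2)\,(x_3+x_4+x_3x_4).
\]
\end{exmp}

The necessity follows from the same induction.

\begin{thm}\label{thm:necessity}
If $w\in S_n$ is not tame, then some monomial of degree $\ell(w)+1$ has
coefficient at least $2$ in $G_w$.
\end{thm}

\begin{proof}
We induct as in Theorem~\ref{thm:factor} and keep its notation. There is nothing
to prove for $n=1$. If $p=n$, then $v$ is not tame, and we conclude by
Lemma~\ref{lem:column}(a). If $p<n$ and $u$ is not tame, then a monomial of degree
$\ell(w)+2$ has coefficient at least $2$ in $G_u$, and we conclude by
Lemma~\ref{lem:column}(b). So we may assume that $u$ is tame. Then (I) or (II) of
Lemma~\ref{lem:swap} holds, and Theorem~\ref{thm:factor} gives
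\[
G_u=y^{\lambda'_p}F'_p\prod_{i\ne p,p+1}x_i^{\lambda_i}F'_i.
\]

Regard $G_u$ and $G_w$ as polynomials in the variables other than $y,z$, with
coefficients in $\mathbb Z[y,z]$. Write $[N]f$ for the coefficient of a monomial
$N$ in $f$. By \eqref{eq:rec}, we have $[N]G_w=\pi_p\big([N]G_u\big)$. Let
\[
M=\prod_{i\ne p,p+1}x_i^{\lambda_i+k_i},\qquad\text{so that}\quad
\deg M=\ell(w)-k.
\]
We take $N=M$ in case (I). Otherwise (II) holds, and we take $N=x_bM$ for some
$b\in A'_p$.

The factors $F'_i$ have no variable in common, so $[N]G_u$ can be computed one
factor at a time. Recall that $k'_a=0$ whenever $a$ lies in some $A'_i$. Hence
from an active factor $F'_i$ with $i\ne p$ we must take the coefficient of
$x_i^{k_i}$, and then set the variables other than $y,z$ to zero. In both lines
of \eqref{eq:F}, this coefficient is $\prod_{a\in A'_i}(1+x_a)$. So these factors
together contribute a product of powers of $1+y$ and $1+z$, in which $1+z$ does
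occur in case (I). Again by \eqref{eq:F}, we have
\[
[1]F'_p=y^{k'_p},\qquad [x_b]F'_p=y^{k'_p-1}(1+y)\quad\text{for }b\in A'_p.
\]
Since $\lambda'_p+k'_p=k+1$, in either case we arrive at
\[
[N]G_u=y^e(1+y)^\alpha(1+z)^\beta,\qquad \alpha,\beta\ge0,\quad \alpha+\beta\ge1,
\]
where $e=k+1$ if $N=M$, and $e=k$ if $N=x_bM$. In either case $e\ge2$ and
$\deg N+e=\ell(w)+1$.

It follows that $[N]G_w=\partial_p\big(y^e(1+y)^\alpha(1+z)^{\beta+1}\big)$. The
component of degree $e$ of this polynomial is
\[
\alpha\,\partial_p(y^{e+1})+(\beta+1)\,yz\,\partial_p(y^{e-1}).
\]
As $e\ge2$, the monomial $yz^{e-1}$ has coefficient $1$ in both
$\partial_p(y^{e+1})$ and $yz\,\partial_p(y^{e-1})$. So $Nyz^{e-1}$ has
coefficient $\alpha+\beta+1\ge2$ in $G_w$.
\end{proof}

\begin{exmp}
The permutation $w=1342$ falls under (I). Here $u=3142$,
$G_u=x_1^2(x_2+x_3+x_2x_3)$ and $N=x_3$, so $x_1x_2x_3$ has coefficient $2$ in
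$G_w$. The permutation $w=31524$ falls under (II). Here $u=35124$,
$G_u=x_1^2x_2^2(x_1+x_2+x_1x_2)$ and $N=x_1^3$, so $x_1^3x_2x_3$ has coefficient
$2$ in $G_w$.
\end{exmp}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:degree}]
The coefficients of $\G_w(x)$ and $G_w$ agree up to sign. If $w$ avoids the
patterns in \eqref{eq:patterns}, then $w$ is tame by Lemma~\ref{lem:patterns}, and
$\G_w(x)$ is zero-one by Theorem~\ref{thm:factor}. Otherwise $w$ is not tame, and
Theorem~\ref{thm:necessity} gives a coefficient of absolute value at least $2$ in
degree $\ell(w)+1$.
\end{proof}

\end{document}
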